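\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{obstruction}{Obstruction}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\PSL}{\mathrm{PSL}_2(\C)}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\SO}{\mathrm{SO}_3(\R)}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\HP}{\Hol(\mathcal P(\theta))}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Holonomy with prescribed exponents]{Holonomy of complex projective structures on surfaces with prescribed exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
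Fix a punctured surface of positive genus and a complex exponent at each puncture. Among the representations to $\PSL$ whose image contains a loxodromic element, we determine the holonomies of projective structures with regular singularities of these exponents. If one exponent is not real, this describes the whole image of the holonomy map. For nonelementary representations, the only obstructions are a parity condition and one exceptional family on the twice-punctured torus.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Holonomy of projective structures with regular singularities}
Let $\Sigma$ be a closed oriented surface of genus $g\geqslant 1$ with $n\geqslant 0$ punctures $p_1,\ldots,p_n$. The fundamental group of the punctured surface has standard presentations
$$\Gamma=\langle a_1,b_1,\ldots,a_g,b_g,c_1,\ldots,c_n\mid [a_1,b_1]\cdots[a_g,b_g]=c_1\cdots c_n\rangle,$$
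where $c_i$ turns positively around $p_i$. We write $\N=\{0,1,2,\ldots\}$.

A projective structure has a \emph{regular singularity of exponent $\theta_i$} at $p_i$ if, in some coordinate $z$ centered at $p_i$ and up to a M\"obius transformation, its developing map is
$$z^{\theta_i}\quad(\theta_i\neq0)\qquad\text{or}\qquad z^{-\theta_i}+\log z\quad(\theta_i\in\N).$$
Equivalently, its Schwarzian derivative is $(1-\theta_i^2)/2z^2+O(1/z)$, see \cite[Chapter IX]{SG}. We fix the sign by asking that $\Re\theta_i>0$ or $\theta_i\in i\R_{\geqslant0}$. A branch point of order $k$ has exponent $k+1$, and a conical point of angle $2\pi\theta_i$ has exponent $\theta_i$. Let $\mathcal P(\theta)$ be the set of structures with exponents $\theta=(\theta_1,\ldots,\theta_n)$, the complex structure being free. Let $\HP\subset\mathrm{Hom}(\Gamma,\PSL)$ be the set of their holonomies.

When all singularities are branch points, $\HP$ is known. The nonelementary case is due to Gallo, Kapovich and Marden \cite{GKM}, with a complement in genus $2$ in \cite{LF2}, and the general case is the main theorem of Le Fils \cite{LF1}. Problems 12.2.1 and 12.6.1 of \cite{GKM} ask about punctured surfaces and about the optimal branching. Gupta \cite{Gup} and Faraco and Gupta \cite{FG} computed the union of the sets $\HP$ over all $\theta$. Nascimento \cite{Nas} realized every representation by allowing additional branch points, and asked how small the branching can be. These results do not prescribe $\theta$, which the holonomy determines only up to signs and integers. The problem of prescribing it is raised in the introduction of \cite{FG} for spherical metrics.

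In this article we extend the theorem of \cite{LF1} to arbitrary complex exponents, for all representations whose image contains a \emph{loxodromic} element, that is a conjugate of $\lambda z$ with $|\lambda|\neq1$.

Let us fix $\rho:\Gamma\to\PSL$ and list the conditions that it must satisfy to be in $\HP$. We call $p_i$ a \emph{branch point} if $\rho(c_i)=\id$, and \emph{essential} otherwise. A branch point of exponent $1$ is a regular point, and we erase it. Let $m$ be the number of essential punctures and let $\beta$ be the sum of the $\theta_i-1$ over the branch points.

\begin{obstruction}\label{oLift}
The representation $\rho$ must have a lift $\tilde\rho:\Gamma\to\SL$ with $\tr\tilde\rho(c_i)=-2\cos\pi\theta_i$ for all $i$, and $p_i$ must be essential if $\theta_i=0$.
\end{obstruction}

We say that $\rho$ is \emph{affine} if it fixes a point of $\CP$, which we take to be $\infty$. A \emph{choice of signs} is then a family $\alpha_i=\pm\theta_i$ such that $\rho(c_i)$ has linear part $e^{2\pi i\alpha_i}$, with $\alpha_i=\theta_i$ at branch points and $\alpha_i=-\theta_i$ when $\rho(c_i)$ is parabolic. There is no freedom in it except where $\rho(c_i)$ has order $2$. We say that $\rho$ is \emph{diagonal} if it fixes both $0$ and $\infty$.

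\begin{obstruction}\label{oAff}
If $\rho$ is affine, some choice of signs must satisfy
$$\sum_i(\alpha_i-1)-(2g-2)\in2\N.$$
\end{obstruction}

\begin{obstruction}\label{oDiag}
If $\rho$ is diagonal, then for some choice of signs both numbers
$$\beta-m-(2g-2)\pm\sum_{p_i\text{ essential}}\alpha_i$$
must be in $2\N$.
\end{obstruction}

We say that $\rho$ is \emph{dihedral} if it preserves $\{0,\infty\}$ without being diagonal. For diagonal or dihedral $\rho$, we call $p_i$ \emph{polar} if it is essential and $\rho(c_i)$ fixes $0$ and $\infty$. The other punctures are \emph{equatorial}. They are the branch points and the \emph{swapping} punctures, where $\rho(c_i)$ exchanges $0$ and $\infty$.

\begin{obstruction}\label{oDih}
If $\rho$ is dihedral, the integer
$$N=\sum_{p_i\text{ equatorial}}(\theta_i-1)-\#\{\text{polar punctures}\}-(2g-2)$$
must be nonnegative.
\end{obstruction}

The \emph{polar list} consists of the exponents of the polar punctures together with $N$ copies of $1$. Let $s$ be its length. The next obstruction comes from known exceptions to the existence of quadratic differentials. Its first item contains Obstruction 6 of \cite{LF1}.

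\begin{obstruction}\label{oSpor}
If $\rho$ is dihedral, the list of equatorial exponents must not be
\begin{enumerate}
\item $(3)$ or $(\frac32,\frac52)$, when $g=2$ and $s=0$;
\item $(s+1)$ or $(\frac{s+1}2,\frac{s+3}2)$, when $g=1$, $s$ is even and all entries of the polar list are equal.
\end{enumerate}
\end{obstruction}

The last obstruction concerns nonelementary representations and seems to be new. When $(g,n)=(1,2)$, we say that a nonelementary $\rho$ is of \emph{pentagon type} if there are standard generators and involutions $s_1,s_2,s_3\in\PSL$ such that
$$\rho(a_1)=s_1s_3,\qquad\rho(b_1)=s_3s_2,\qquad\rho(c_1)=\rho(c_2)=s_1s_2s_3.$$
These are the analogues of the pentagon representations of \cite{LF2}.

\begin{obstruction}\label{oPent}
If $(g,n)=(1,2)$ and $\rho$ is of pentagon type, none of the numbers $\pm\theta_1\pm\theta_2$ may be equal to $1$.
\end{obstruction}

Our main theorem says that this list is complete.

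\begin{theo}\label{main}
Let $g\geqslant1$, let $\theta$ be any list of complex exponents, and let $\rho:\Gamma\to\PSL$ be a representation whose image contains a loxodromic element. Then $\rho\in\HP$ if and only if none of the six obstructions above occurs.
\end{theo}

If $\theta_i\notin\R$, Obstruction \ref{oLift} forces $\rho(c_i)$ to be loxodromic. The hypothesis on $\rho$ can then be dropped.

\begin{cor}
If $g\geqslant1$ and one of the exponents is not real, then $\HP$ is exactly the set of representations for which none of the six obstructions occurs.
\end{cor}

We also obtain the optimal branching. Suppose that all punctures are essential and that $\tr^2\rho(c_i)=4\cos^2\pi\theta_i$. Let $d(\rho,\theta)$ be the least total order of the branch points that must be added to realize $\rho$ with exponents $\theta$.

\begin{cor}\label{cord}
For nonelementary $\rho$, the number $d(\rho,\theta)$ is $1$ if Obstruction \ref{oLift} occurs, $2$ if Obstruction \ref{oPent} occurs, and $0$ otherwise.
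\end{cor}

\subsubsection{Spherical structures}
A representation without loxodromic elements is conjugate into $\SO$ or into the isometry group of the Euclidean plane. For the first class, the method of \cite{LF1} combined with known results gives the following complement.

\begin{prop}\label{spher}
Suppose that $g\geqslant3$, that the $\theta_i$ are positive, and that $\rho:\Gamma\to\SO$ has dense image. Then $\rho\in\HP$ if and only if Obstruction \ref{oLift} does not occur and $\sum_i(\theta_i-1)>2g-2$.
\end{prop}

We do not treat the other representations without loxodromic elements, for which \cite{LF1} gives the answer when all punctures are branch points. For finite holonomy the question is an instance of the Hurwitz existence problem. We do not treat genus $0$ either.

\subsection{Cutting along one loxodromic curve}
We cut $\Sigma$ along a single nonseparating curve with loxodromic holonomy. This creates two punctures whose exponents we may choose. If we can make them equal, the two ends can be glued back. The whole problem is thus to control one integer, the difference of these exponents.

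Cutting along loxodromic curves, and producing them by high Dehn twists, are ideas of \cite{GKM}. On the cut surface we use the construction by ideal triangles and lunes of \cite{Gup,FG}, which rests on the coordinates of \cite{FoG}, see also \cite{AB}. For dihedral holonomy we use exponentials of half-translation surfaces, as in \cite{LF1}, built from one-cylinder diagrams, compare \cite{Zor}. The diagonal case is close to the results of \cite{CFG} on periods of meromorphic differentials, and the inequality of Obstruction \ref{oDiag} appears in \cite{Ere} for spherical metrics in genus $0$.

The paper is organized as follows. Section \ref{sCurves} provides the loxodromic curves. Section \ref{sStruct} contains the surgeries and the two constructions of projective structures that we use. In Section \ref{sGeo} we explain the obstructions and prove Theorem \ref{main} and Proposition \ref{spher}, one type of holonomy at a time. Corollary \ref{cord} is proved in Section \ref{sMin}.

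\section{Loxodromic curves and handles}\label{sCurves}

The set $\HP$ is invariant under conjugation and under the pure mapping class group, so we may change standard generators freely. A \emph{handle} is a pair of simple loops that cross once, at the basepoint. A curve is \emph{loxodromic} if its image by $\rho$ is. In this section $\rho$ has a lift $\tilde\rho$ to $\SL$ and its image contains a loxodromic element.

\begin{lemma}\label{curve}
Some nonseparating simple closed curve $\gamma$ is loxodromic, unless $g=1$ and $\rho$ is dihedral without swapping punctures. Outside this case, if $\rho$ is dihedral, we may also ask that $\rho$ is not diagonal on $\Sigma\setminus\gamma$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is generated by nonseparating simple loops. If $\rho$ is affine, the modulus of the linear part is a nontrivial homomorphism, so one of these loops is loxodromic.

Otherwise $\tilde\rho$ is irreducible and not unitary. By \cite[Theorem C]{BGMW}, a semisimple representation to $\SL$ with bounded mapping class group orbit in the character variety is unitary, unless $g=1$ and it is dihedral and diagonal on the complement of a nonseparating curve. So the orbit of $\tilde\rho$ is unbounded. The ring of the character variety is generated by traces of finitely many simple closed curves \cite[Section 2]{BGMW}. Hence $\tr\tilde\rho$ is unbounded on simple closed curves.

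A separating curve $\delta$ is a boundary component of an embedded two-holed torus, whose other boundary component may be trivial. The group of this torus has a basis $x_1,x_2,x_3$ such that the $x_i$ and $x_ix_j$, $i\neq j$, are simple and nonseparating, and $\delta=x_1x_2x_3$. By Vogt's identities \cite[Section 2.2]{BGMW}, $\tr\tilde\rho(\delta)$ is a root of a monic quadratic whose coefficients are fixed polynomials in the traces of the $x_i$ and $x_ix_j$. Therefore the traces of nonseparating curves are unbounded, and $\gamma$ exists.

Suppose that $\rho$ is dihedral and diagonal on $\Sigma\setminus\gamma$. There is then no swapping puncture, so $g\geqslant2$, and a loop exchanges $0$ and $\infty$ exactly when it meets $\gamma$ an odd number of times. Take a nonseparating curve $\gamma'$ of $\Sigma\setminus\gamma$ and a band sum $\gamma''$ of $\gamma'$ with $\gamma$. One of them is loxodromic. Neither is homologous to $\gamma$ modulo $2$, so $\rho$ is not diagonal on their complements.
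\end{proof}

\begin{lemma}\label{handle}
If $\rho$ is nonelementary, there is a handle $(a,b)$ such that $\rho(a)$ is loxodromic, and $\rho(b)$ fixes neither of its fixed points and does not exchange them.
\end{lemma}

\begin{proof}
Take standard generators with first handle $(a,b)$ such that $\rho(a)=\lambda z$ with $|\lambda|\neq1$. Let $x$ be one of the other generators. For suitable signs, $(a,bx^{\pm1})$ is a handle, and $w=x^{\pm1}a$ is a simple loop that crosses $b$ once and can be pushed off $a$. Twisting along $a$ shows that $(a^kb,w)$ is a handle for every $k\in\Z$.

If $\rho(b)$ preserves $\{0,\infty\}$, some $\rho(x)$ does not, and we replace $b$ with $bx^{\pm1}$. So assume that $\rho(b)$ does not preserve this pair. We are done unless it fixes exactly one of the two points, say $\infty$. In that case choose $x$ such that $\rho(x)$ moves $\infty$. Then $\rho(w)$ moves $\infty$ too. For large $k$ the affine maps $\rho(a^kb)$ are loxodromic, and their finite fixed points $z_k$ are pairwise distinct. For all but three of these $k$, the map $\rho(w)$ neither fixes $z_k$ nor sends $\infty$ to $z_k$. The handle $(a^kb,w)$ then has the required property.
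\end{proof}

\section{Projective structures with regular singularities}\label{sStruct}

\subsection{Apexes and lifts}
At auxiliary punctures we allow exponents of either sign. We say that a structure has exponent $\Theta$ and \emph{apex} $F$ at a lift of a puncture if its developing map there is $M(z^\Theta)$ with $M(0)=F$, or $M(z^{-\Theta}+\log z)$ with $M(\infty)=F$, where $M\in\PSL$. The local holonomy then has derivative $e^{2\pi i\Theta}$ at $F$.

\begin{lemma}\label{lift}
The holonomy of a structure with regular singularities has a lift to $\SL$ in which the loop around a puncture of exponent $\Theta$ acts on the apex, seen as a line of $\C^2$, by $-e^{-\pi i\Theta}$.
\end{lemma}

\begin{proof}
Let $f$ be the developing map. Choose a square root of the canonical bundle of the compact Riemann surface. The pair $(f,1)/\sqrt{df}$ is a multivalued section of the dual of this square root, and its monodromy is a lift of the holonomy. For $f=z^\Theta$ it is proportional to $(z^{(1+\Theta)/2},z^{(1-\Theta)/2})$. For $f=z^{-\Theta}+\log z$ the function $1/\sqrt{f'}$ is $z^{(1+\Theta)/2}$ times a unit. Both cases give the stated eigenvalue.
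\end{proof}

This explains Obstruction \ref{oLift}. A \emph{framing} of $\rho$ is an equivariant map from the lifts of the punctures to $\CP$, and we speak of the \emph{value} of a lift. We always choose the value $F_i$ at $p_i$ so that $\rho(c_i)$ has derivative $e^{2\pi i\theta_i}$ at $F_i$. Given $\tilde\rho$ as in Obstruction \ref{oLift}, the framing is \emph{natural} if $\tilde\rho(c_i)$ acts on $F_i$ by $-e^{-\pi i\theta_i}$ for all $i$. Natural framings exist, and their values at branch points are arbitrary.

\subsection{Surgeries}
Let $\gamma$ be a nonseparating loxodromic simple closed curve. The surface $S=\Sigma\setminus\gamma$ has genus $g-1$ and two new punctures $q_+$ and $q_-$. Each lift of $\gamma$ lies between a lift of $q_+$ and a lift of $q_-$. We extend the framing by giving to these two lifts the two fixed points of the corresponding loxodromic element, one each.

A structure on $S$ is \emph{adapted} if its holonomy is the restriction of $\rho$, its apexes are given by the framing, and it has exponent $\theta_i$ at each $p_i$. Its \emph{defect} is the difference $\Delta=\Theta_+-\Theta_-$ of its exponents at $q_+$ and $q_-$.

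\begin{prop}\label{plumb}
If $S$ has an adapted structure with defect $0$, then $\rho\in\HP$.
\end{prop}

\begin{proof}
Let $\tau=\Theta_+=\Theta_-$. It is not real, since $\gamma$ is loxodromic. Normalize the two apexes along a lift of $\gamma$ to be $0$ and $\infty$. In suitable coordinates at $q_+$ and $q_-$, the developing maps on the two sides are $\kappa z^\tau$ and $\kappa'w^{-\tau}$. The solutions $u$ of $e^{\tau u}=\kappa'/\kappa$ form a coset of $(2\pi i/\tau)\Z$, so there are solutions with $\Re u$ as negative as we like. For such a $u$, remove small discs around $q_\pm$ and identify the adjacent annuli by $\log z+\log w=u$. The two developing maps agree under this identification. Doing this equivariantly along all lifts of $\gamma$ gives a $\rho$-equivariant developing map for $\Sigma$.
\end{proof}

\begin{lemma}\label{parity}
If the framing is natural, the defect of an adapted structure is an even integer. This still holds if the $\theta_i$ are modified by even integers.
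\end{lemma}

\begin{proof}
The lift given by Lemma \ref{lift} is $\chi\tilde\rho$ for a character $\chi:\pi_1(S)\to\{\pm1\}$. By naturality, $\chi$ is trivial around each $p_i$. Hence it takes the same value around $q_+$ and $q_-$. The loops around $q_+$ and $q_-$ are $\gamma$ and $\gamma^{-1}$ up to conjugacy, and are framed by opposite eigenlines. So $\tilde\rho$ has the same eigenvalue on the two framing lines. Thus $e^{-\pi i\Theta_+}=e^{-\pi i\Theta_-}$.
\end{proof}

\begin{lemma}\label{addbranch}
If $\Re\Theta_+>0$, we can add a branch point of any order $j$ without changing the holonomy or the apexes. This adds $j$ to $\Theta_+$ and leaves the other exponents unchanged.
\end{lemma}

\begin{proof}
In the coordinate $\log f=\Theta_+\log z$, a neighborhood of $q_+$ is a half-plane modulo the translation by $2\pi i\Theta_+$. A horizontal half-line going to the left is embedded in it, and develops onto a segment ending at the apex. Slit along it and insert $j$ copies of $\CP$ slit along this segment. The origin of the half-line becomes a branch point of order $j$. Near $q_+$ we have inserted a horizontal half-strip of height $2\pi j$.
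\end{proof}

\subsection{Triangulations}
An arc between punctures is \emph{good} if the two ends of a lift have different values. An ideal triangulation, possibly with self-folded triangles, is good if all its edges are. Lift an edge $e$ of a good triangulation and normalize so that it goes from $0$ to $\infty$. Let $l$ and $r$ be the values at the opposite vertices of the triangles on its left and right. A \emph{weight} of $e$ is a number $x_e$ with
$$e^{2\pi ix_e}=-l/r.$$
This does not depend on the orientation of $e$. The weight is \emph{admissible} if $\Re x_e\geqslant0$. If $l=r$, then $\frac12$ is a weight. If $x_e$ is a weight of $e$ and the flip of $e$ is good, then $-x_e$ is a weight of the flipped edge. We let $\Theta_v$ be the sum of the weights of the edges at a vertex $v$, loops being counted twice.

\begin{prop}\label{triang}
For any weights, the holonomy around $v$ has derivative $e^{2\pi i\Theta_v}$ at the value of $v$. If the weights are admissible, there is a projective structure with the given holonomy that has at each vertex $v$ the exponent $\Theta_v$ and the apex given by the framing.
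\end{prop}

\begin{proof}
Put a lift of $v$ at $\infty$, and let $z_j$, $j\in\Z$, be the values of its neighbors in positive order. The weight $x_j$ of the edge to $z_j$ satisfies $z_{j+1}-z_j=e^{-2\pi ix_j}(z_j-z_{j-1})$. So the holonomy around $v$ is affine with linear part $e^{-2\pi i\Theta_v}$, which is the first claim.

The three values of a lifted triangle lie on an oriented circle. Replace the triangle with the ideal triangle that they span in the disc on the left of this circle. Along an edge normalized as above, the two triangles have as sides the rays of arguments $\arg l-\frac\pi2$ and $\arg r+\frac\pi2$. These differ by $2\pi\Re x_e$ modulo $2\pi$. Insert between them a sector of the universal cover of $\C^*$ of angle $2\pi\Re x_e$. This construction is equivariant, so it defines a structure with the given holonomy. Let $f$ be its developing map.

Near $v=\infty$, the structure consists of Euclidean half-strips perpendicular to the segments $[z_j,z_{j+1}]$, separated by sectors of total angle $2\pi\Re\Theta_v$. If the holonomy around $v$ is parabolic, then $\Theta_v\in\N$ and this is the flat model of a pole of $df$ of order $\Theta_v+1$, see \cite{Boi}. Its residue is nonzero, so $f$ has the logarithmic form.

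Otherwise, assume that the holonomy around $v$ fixes $0$, and use the coordinate $w=-\log f$, in which it is the translation by $2\pi i\Theta_v$. If $\Re\Theta_v>0$, a fundamental domain of the end is the region between two curves asymptotic to horizontal half-lines at vertical distance $2\pi\Re\Theta_v$. Its translates cover a half-plane. Hence $z=e^{w/\Theta_v}$ is a coordinate on a punctured disc, and $1/f=z^{\Theta_v}$. If $\Re\Theta_v=0$, the half-strips are parallel and accumulate on a ray through $0$. In the coordinate $w$, the end is then a horizontal strip on the left of the positive loop around $v$. We extend it to a half-plane and conclude in the same way.
\end{proof}

We will use good triangulations of $S$ that contain an edge from $q_+$ to $q_-$. Their vertices are $q_\pm$, the essential punctures, and possibly some branch points. Let $\beta'$ be the total order of the omitted branch points. We only consider weights with sum $\theta_i$ at each vertex $p_i$, and we let $\Delta=\Theta_+-\Theta_-$ even if they are not admissible. Edges from $q_+$ to $q_-$ do not contribute to $\Delta$, and we give them any admissible weight with positive real part.

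\begin{cor}\label{crit}
If the framing is natural, then $\Delta+\beta'\in2\Z$. For any framing, if the weights are admissible and $\Delta+\beta'=0$, then $\rho\in\HP$.
\end{cor}

\begin{proof}
For the first claim, add a large even integer to all weights, and apply Proposition \ref{triang} and Lemmas \ref{addbranch} and \ref{parity}. For the second, apply Proposition \ref{triang}, Lemma \ref{addbranch} and Proposition \ref{plumb}.
\end{proof}

A once-punctured monogon whose side is good is a good self-folded triangle. If $p_i$ is its puncture, then $\theta_i$ is an admissible weight of its inner edge. To adjust $\Delta$ we use punctured bigons instead.

\begin{lemma}\label{bigon}
Consider a bigon with good sides and corners $q_+,q_-$ that contains one essential puncture $p_i$. In a lift, let $A,B,F$ be the values of $q_+,q_-,p_i$ and let $c$ be the holonomy around $p_i$. Assume that $c(B)\neq B$ and $F\neq A$. Let $y$ be any weight of the edge $p_iq_-$ in the triangulation $T_0$ that joins $p_i$ to both corners.

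If $\Re y\geqslant0$ or if $c(A)\neq A$, the bigon has a good triangulation whose inner edges have admissible weights with sum $\theta_i$ at $p_i$ and contribute $\theta_i-2y$ to $\Delta$.
\end{lemma}

\begin{proof}
If $0\leqslant\Re y\leqslant\Re\theta_i$, use $T_0$ with weights $y$ and $\theta_i-y$. If $\Re y\geqslant\Re\theta_i$, flip the edge $p_iq_+$. It becomes a good loop at $q_-$ with weight $y-\theta_i$, enclosing an edge of weight $\theta_i$. If $\Re y\leqslant0$ and $c(A)\neq A$, flip the edge $p_iq_-$. It becomes a good loop at $q_+$ with weight $-y$, enclosing an edge of weight $\theta_i$. The contribution is $\theta_i-2y$ each time.
\end{proof}

Our triangulations are obtained from the following picture. Forget the branch points. Choose an arc $e_0$ from $q_+$ to $q_-$, and loops at $q_-$ that together with $e_0$ cut $S$ into $m$ punctured monogons and one polygon $\Pi$. This polygon has one corner at $q_+$, between the two copies of $e_0$. We call its other sides \emph{letters}. There are $m$ letters that bound monogons, and the others come in pairs from $2g-2$ \emph{handle loops}.

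\subsection{Spines}\label{ssSpine}
Suppose that $\rho$ is diagonal or dihedral. We mark some additional regular points of $S$, with exponent $1$. The \emph{poles} are these points, the polar punctures and $q_\pm$. The framing takes its values in $\{0,\infty\}$ at the poles, and we choose it with values in $\C^*$ at the equatorial punctures.

A \emph{spine} is a graph in $S$ with the following properties. Its vertices are the equatorial punctures, and $p_i$ has valence $2\theta_i$. Its faces are discs containing one pole each. The two faces along any lifted edge have different values.

Orient a lifted edge $e$ so that the face of value $0$ is on its left, and let $\zeta,\zeta'$ be the values at its origin and end. A \emph{length} of $e$ is a number $\ell_e$ with $e^{2\pi i\ell_e}=\zeta'/\zeta$. This does not depend on the lift. The perimeter of a face is congruent modulo $\Z$ to the exponent of its pole. Fix a small $\varphi>0$ such that $R(x)=\Re(e^{-i\varphi}x)$ is positive and injective on the set formed by $1$ and the polar exponents.

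\begin{prop}\label{spine}
Choose lengths such that the perimeter of each face, except those of $q_\pm$, is the exponent of its pole. Let $\Delta$ be the perimeter of the face of $q_+$ minus that of the face of $q_-$. If the framing is natural, then $\Delta\in2\Z$. For any framing, if $R(\ell_e)>0$ for all $e$ and $\Delta=0$, then $\rho\in\HP$.
\end{prop}

\begin{proof}
Suppose that all $R(\ell_e)$ are positive. To a lifted edge associate the strip
$$\{\log\zeta+2\pi it\ell_e+re^{i\varphi}\mid 0\leqslant t\leqslant1,\ r\in\R\},$$
mapped to $\CP$ by the exponential. The edge is $r=0$, and the half $r<0$ lies in the face of value $0$. Glue consecutive half-strips of each face along their boundary half-lines. This gives a projective structure with holonomy $\rho$. Each face becomes a half-infinite cylinder, so the exponent of its pole is its perimeter. Each edge contributes an angle $\pi$ at its ends, so a vertex of valence $2\theta_i$ has exponent $\theta_i$. The apexes are given by the framing. The second claim now follows from Proposition \ref{plumb}. For the first, add a large even integer to all lengths and apply Lemma \ref{parity}.
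\end{proof}

We obtain spines from simpler graphs. A \emph{base} is a graph on a closed surface of genus $g-1$ with two faces, labeled $+$ and $-$. Its valences $r'_i\geqslant1$ satisfy $\sum(r'_i-2)=4g-4$. Suppose that $r'_i\leqslant2\theta_i$ and $r'_i\equiv2\theta_i\pmod2$. We then attach $\theta_i-r'_i/2$ loops side by side in corners of the $i$-th vertex. Each loop bounds a new face that receives one pole, and its length is the exponent of that pole. An edge of the base has type $++$, $--$ or $+-$ according to the faces along it, and
\begin{equation}\label{eqD}
\Delta=2\sum_{++}\ell_e-2\sum_{--}\ell_e+L_+-L_-,
\end{equation}
where $L_\pm$ is the sum of the exponents of the poles attached in the face $\pm$.

Dually, a base is a cell decomposition with two vertices $q_\pm$ and cells with $r'_i$ sides. Edges of type $++$ and $--$ correspond to loops at $q_+$ and $q_-$. We construct such decompositions with the following remark.

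\begin{lemma}\label{cut}
A polygon with $L\geqslant2$ sides can be cut, along arcs joining corners, into cells with $r_1,\ldots,r_k\geqslant1$ sides whenever $\sum(r_j-2)=L-2$. The monogons can be put at any corners.
\end{lemma}

\begin{proof}
Cutting off a cell with $r$ sides leaves a polygon with $L-r+2$ sides. Cut off the monogons first, then the other cells one by one.
\end{proof}

\section{Geometrization}\label{sGeo}

A representation whose image contains a loxodromic element is affine, dihedral or nonelementary. Theorem \ref{main} is therefore the combination of Subsections \ref{ssAff}, \ref{ssDih} and \ref{ssNE}. In the constructions we assume that none of the obstructions occurs.

\subsection{Spherical structures}
We use two known results. First, for $g\geqslant1$ there is a spherical metric with conical angles $2\pi\theta_i$ as soon as $\sum(\theta_i-1)>2g-2$ \cite[Theorem A]{MP}. Second, for $g\geqslant3$ the mapping class group orbit of a representation to $\mathrm{SU}_2$ with dense image is dense among the conjugacy classes of representations with the same traces $\tr\tilde\rho(c_i)$. This is the theorem of \cite{PX}, as revised in \cite{GoT}. The original statement fails in genus $1$ and $2$, which is why we assume $g\geqslant3$.

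\begin{proof}[Proof of Proposition \ref{spher}]
The inequality is necessary by the Gauss--Bonnet formula. Conversely, take a spherical metric with angles $2\pi\theta_i$, developing map $f$ and holonomy $\rho_0$. By Lemma \ref{lift} and the density theorem, the orbit of $\rho$ contains representations $\rho'$ arbitrarily close to $\rho_0$, up to conjugation. We have $\rho'(c_i)=g_i\rho_0(c_i)g_i^{-1}$ with $g_i$ close to $\id$. Remove small discs around the $p_i$. The Ehresmann--Thurston principle deforms $f$ on the remaining compact surface into a $\rho'$-equivariant immersion, which we may take equal to $g_i\circ f$ near the $i$-th boundary. Gluing the discs back gives $\rho'\in\HP$.
\end{proof}

\subsection{Affine holonomy}\label{ssAff}

\subsubsection{General obstructions}
Let $f$ be the developing map of a structure with affine holonomy. At an essential puncture, $df$ is $z^{\alpha_i-1}dz$ times a unit, and these $\alpha_i$ form a choice of signs. Let $N_\infty$ be the number of poles of $f$ away from the essential punctures, counted with multiplicity. The orders of $df$ add up to $2g-2$, because $f''/f'$ defines a logarithmic connection on the canonical bundle. Thus
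$$\sum_i(\alpha_i-1)-2N_\infty=2g-2.$$
This also holds when a branch point is a pole, since $-\theta_i-1=(\theta_i-1)-2\theta_i$. We obtain Obstruction \ref{oAff}. If the holonomy is diagonal, the same formula for $1/f$ has all the signs at essential punctures reversed. The two numbers of Obstruction \ref{oDiag} are then $2N_\infty$ and $2N_0$, where $N_0$ counts the zeros of $f$.

For the converse, fix a choice of signs as in the obstructions and a curve $\gamma$ as in Lemma \ref{curve}. Frame an essential puncture by $\infty$ if $\alpha_i=-\theta_i$, and by the finite fixed point of $\rho(c_i)$ otherwise.

\subsubsection{Nondiagonal holonomy}
Suppose that $\rho$ has no fixed point in $\C$. Frame $q_+$ by $\infty$, so that the lifts of $q_-$ have finite values.

Some letter of $\Pi$ is good. Otherwise all corners at $q_-$ have the same value $B$, and $\rho(\pi_1(S))$ fixes $B$. The loops around $q_+$ and $q_-$ then both have fixed points $B$ and $\infty$. A loop crossing $\gamma$ once conjugates one to the inverse of the other, so it fixes $B$ too, which is excluded.

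We can make all letters good. Indeed, let $x$ be a bad letter next to a good letter $x'$. If $x$ comes from a handle loop, cut off the triangle with sides $x$ and $x'$, and glue it back along the other copy of $x$. This replaces $x$ with the third side, which is good. If $x$ bounds a monogon, its holonomy $c\neq\id$ fixes the common value of the ends of $x$, and no other point of $\C$. Erase $x$ and draw the monogon again from the far end of $x'$. The new letter is good. Both operations reduce the number of bad letters.

Now join $q_+$ to all other corners of $\Pi$. This gives a good triangulation of $S$. Each handle loop has two opposite vertices of value $\infty$. With weight $\frac12$, it contributes $-1$ to $\Delta$. Each essential puncture lies in a bigon, formed by its monogon and the adjacent triangle.
\begin{itemize}
\item If $F_i=\infty$, give the weight $\frac12$ to the side of the monogon. The contribution to $\Delta$ is $-1-\theta_i=\alpha_i-1$.
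\item If $F_i\neq\infty$, Lemma \ref{bigon} applies with $y=\frac12$, since both vertices opposite to $p_iq_-$ have value $\infty$. The contribution is again $\alpha_i-1$.
\end{itemize}
Altogether $\Delta+\beta=\sum_i(\alpha_i-1)-(2g-2)=2N_\infty$ for some $N_\infty\in\N$. There is at least one letter, and we add $N_\infty$ to its weight, or to the corresponding $y$. Then $\Delta+\beta=0$, and $\rho\in\HP$ by Corollary \ref{crit}.

\subsubsection{Diagonal holonomy}
Let $2N_\infty$ and $2N_0$ be the numbers of Obstruction \ref{oDiag}, for the signs $+$ and $-$ respectively. Mark $N_\infty$ regular points of value $\infty$ and $N_0$ of value $0$. Give the value $0$ to $q_+$ and $\infty$ to $q_-$. We have
$$\sum_{p_i\text{ branch}}(2\theta_i-2)=4g-4+2(m+N_0+N_\infty).$$
So we can choose even numbers $2\leqslant r'_i\leqslant2\theta_i$ with $\sum(r'_i-2)=4g-4$. If there is no branch point, then $g=1$ and $m=N_0=N_\infty=0$, and we use a regular point as a vertex of valence $2$.

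The $(4g-2)$-gon with opposite sides identified is a surface of genus $g-1$ with two vertices, which alternate along its boundary. Cut it into cells with $r'_i$ sides. As these numbers are even, all edges of the resulting base have type $+-$. Attach the poles of value $\infty$ in the face $+$, and those of value $0$ in the face $-$. This is a spine. Choose lengths with $R(\ell_e)>0$ on the base. By \eqref{eqD},
$$\Delta=L_+-L_-=N_\infty-N_0-\sum_{p_i\text{ essential}}\alpha_i=0.$$
Hence $\rho\in\HP$ by Proposition \ref{spine}.

\subsection{Dihedral holonomy}\label{ssDih}

\subsubsection{General obstructions}
We need the following results, due to Masur and Smillie \cite{MS} and to Gendron and Tahar \cite[Th\'eor\`eme 1.2]{GeT}. A quadratic differential is \emph{primitive} if it is not the square of an abelian differential.

\begin{theo}[Masur--Smillie, Gendron--Tahar]\label{quad}
There is no primitive quadratic differential whose zeros and poles have orders $(4)$ or $(1,3)$ in genus $2$, or $(-1,1)$ in genus $1$.

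Let $s\geqslant1$. In genus $1$, there is a primitive quadratic differential with $s$ double poles of given nonzero quadratic residues, and other singularities of given orders $k_j\geqslant-1$ with $\sum k_j=2s$, except exactly when $s$ is even, the residues are all equal, and the $k_j$ are $(2s)$ or $(s-1,s+1)$.
\end{theo}

If $f$ is a developing map with dihedral holonomy, then $Q=(df/f)^2$ is a primitive quadratic differential on $\Sigma$. It has a double pole of residue $\theta_i^2$ at each polar puncture, and one of residue $j^2$ at each other point where $f$ takes the value $0$ or $\infty$ with multiplicity $j$. At the remaining equatorial punctures it has order $2\theta_i-2$. Since $Q$ has degree $4g-4$, the sum of the multiplicities $j$ is $N$. This gives Obstruction \ref{oDih}. In the cases listed in Obstruction \ref{oSpor}, any branch point has exponent greater than $N$, so it is not mapped to $0$ or $\infty$. The differential $Q$ then contradicts Theorem \ref{quad}.

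\subsubsection{Genus one without swapping punctures}
Choose generators and conjugate so that $\rho(a_1)=1/z$, $\rho(b_1)=\kappa z$ and $\rho(c_i)=\lambda_iz$. Then $\lambda_i=e^{\pm2\pi i\theta_i}$ and $\kappa^{-2}=\prod\lambda_i$. Since $\rho$ has infinite image, there is a polar puncture, so $s\geqslant1$. By Theorem \ref{quad} there is a primitive $Q$ with zeros of orders $2\theta_i-2$ at the branch points, whose residues are the squares of the entries of the polar list. The map $\exp\int\sqrt Q$ defines a structure in $\mathcal P(\theta)$. Its holonomy $\rho'$ can be put in the same form, with parameters $\kappa'$ and $\lambda_i'$.

Pushing $p_i$ along $a_1$ replaces $(\kappa,\lambda_i)$ with $(\kappa\lambda_i,\lambda_i^{-1})$. So we may assume that $\lambda_i=\lambda_i'$ for all $i$, and then $\kappa'=\pm\kappa$. If some $\lambda_i$ is $-1$, the same move changes the sign of $\kappa$. Otherwise Obstruction \ref{oLift} determines the lifts of the $\rho(c_i)$. Their product is the commutator of lifts of $\rho(a_1)$ and $\rho(b_1)$, which is the diagonal matrix with entries $\kappa^{-1},\kappa$. The same holds for $\rho'$, so $\kappa'=\kappa$. Thus $\rho\in\HP$.

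\subsubsection{The other cases}
Take $\gamma$ as in Lemma \ref{curve}, so that $\rho$ is not diagonal on $S$. Use a natural framing and mark $N$ regular points. There are now $s$ poles besides $q_\pm$. With $k_i=2\theta_i-2$ at the equatorial punctures, we have
$$\sum k_i=4g-4+2s.$$
Here $k_i$ is odd and at least $-1$ at swapping punctures, and even and at least $2$ at branch points.

It suffices to draw the graph on an abstract surface of genus $g-1$, with the right valences and with faces labeled by the poles, provided that it has a vertex of odd valence or an edge with the same face on both sides. Indeed, take two copies of each face and glue them crosswise along each edge. This gives a connected double cover, branched at the odd vertices, with a marked point above each pole. The action of $\rho$ on $\{0,\infty\}$ and the framing give data of the same kind on $S$. Any two such data are related by an orientation-preserving homeomorphism respecting the labels. For the covers, this is seen by pushing a swapping puncture around the handles or, if there is none, by the transitivity of the symplectic group on nonzero classes modulo $2$. The marked point above a pole is then changed by pushing the pole along a loop with nontrivial monodromy. The image of the graph under this homeomorphism is a spine.

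Call a base \emph{flexible} if it has edges of both types $++$ and $--$. For such a base, start with any lengths with $R(\ell_e)>0$. The number $\Delta$ is even, and by \eqref{eqD} we can make it vanish by adding a positive integer to the length of one of these edges. So $\rho\in\HP$ by Proposition \ref{spine}.

We look for a flexible base with valences $r_i'=k'_i+2$, where $-1\leqslant k'_i\leqslant k_i$, $k'_i\equiv k_i\pmod 2$ and $\sum k'_i=4g-4$. Such $k'_i$ always exist. By Lemma \ref{cut}, they are realized by a flexible base in each of the following situations, described in the dual picture.
\begin{enumerate}
\item[(a)] $g\geqslant3$. Start from the one-cell decomposition formed by an edge $q_+q_-$, the two loops of one handle at $q_+$, and the loops of the other handles at $q_-$.
\item[(b)] $g=2$ and some $k'_i=-1$. Start from an edge $q_+q_-$ and two handle loops at $q_+$, and put a monogon at $q_-$.
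\item[(c)] $g=2$ and the $k'_i$ split into two groups of sum $2$. Start from two parallel loops at $q_+$ and $q_-$ and two edges $q_+q_-$, which cut the torus into two squares.
\item[(d)] $g=1$ and at least two $k'_i$ equal $-1$. Start from an edge $q_+q_-$, and put a monogon at each of its ends.
\end{enumerate}
This settles the case $g\geqslant3$.

\emph{Genus $2$.} Suppose that there are swapping punctures, and let $k_1$ be the smallest odd $k_i$. If the other $k_i$ have sum at least $5$, we can take $k_1'=-1$ and use (b). Otherwise $k_1\geqslant2s+1$, and the other $k_i$ have sum at most $3$ and include an odd number at least $k_1$. The list $(k_i)$ is then $(1,1,1,1)$, $(1,1,2)$ or $(1,3)$ with $s=0$, or $(3,3)$ with $s=1$. The first two fall under (c), and the third is excluded by Obstruction \ref{oSpor}. Without swapping punctures, (c) applies with $(k_i')=(2,2,0,\ldots,0)$ if there are at least two branch points. We are left with $(3,3)$, where $s=1$, and with $(4+2s)$, where $s\geqslant1$ by Obstruction \ref{oSpor}.

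In these two cases we use a base with exactly one edge $e$ of type $++$ and none of type $--$.
\begin{itemize}
\item For $(4+2s)$, take dually two handle loops at $q_+$, and subdivide one of them by $q_-$.
\item For $(3,3)$, take the hexagon with opposite sides identified, and cut off a triangle by an arc joining two corners at $q_+$. This base has valences $3$ and $5$, and we attach the pole at the vertex of valence $3$.
\end{itemize}
Attach all poles in the face $-$. Then $\Delta=2\ell_e-L_-$ is even for any length $\ell_e$, so $L_-/2$ is a length of $e$. It satisfies $R(L_-/2)>0$ and gives $\Delta=0$.

\emph{Genus $1$.} Suppose that there are at least four swapping punctures, or two and a branch point. Take $k_i'=-1$ for the two smallest odd $k_i$. The other $k_i$ have sum at least $2$, so (d) applies.

There remains the case of two equatorial punctures, both swapping, with $k_1\leqslant k_2$ and $k_1+k_2=2s$. Order the polar list as $t_1,\ldots,t_s$ with $R(t_1)\geqslant\cdots\geqslant R(t_s)$.

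If $k_1<k_2$, take the base dual to an edge $q_+q_-$ and one monogon at $q_+$. It has valences $1$ and $3$, one edge $e$ of type $++$ and none of type $--$. Attach the first $v=(k_2-1)/2$ poles at the second vertex in the face $-$. Attach the remaining $u=(k_1+1)/2\leqslant v$ poles at the first vertex in the face $+$. As before, $(L_--L_+)/2$ is a length of $e$ and gives $\Delta=0$. We have $R(L_--L_+)>0$ unless $u=v$ and all the $t_j$ are equal, which is excluded by Obstruction \ref{oSpor}.

If $k_1=k_2$, then $s$ is odd. Take the graph on the sphere with two vertices joined by three edges, and put $q_+$, $q_-$ and the pole of exponent $t_1$ in its three faces. Attach the poles $t_3,t_5,\ldots$ at one vertex in the face $+$, and $t_2,t_4,\ldots$ at the other in the face $-$. The alternating sum $D=L_--L_+$ satisfies $0\leqslant R(D)<R(t_1)$. Let $\ell_+$ and $\ell_-=t_1-\ell_+$ be lengths of the edges that separate the face of $t_1$ from the faces $+$ and $-$. Then $\Delta=2\ell_+-t_1-D$ is even, so we may take $\ell_\pm=(t_1\pm D)/2$. Now $R(\ell_\pm)>0$ and $\Delta=0$.

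In all these cases $\rho\in\HP$ by Proposition \ref{spine}.

\subsection{Nonelementary holonomy}\label{ssNE}

\subsubsection{The pentagon obstruction}
Let $\rho$ be of pentagon type and let $J=s_1s_2s_3$. Then $J^2=\rho([a_1,b_1])\neq\id$, since $\rho$ is nonelementary. Suppose that $\rho$ is the holonomy of a structure in $\mathcal P(\theta_1,\theta_2)$ with developing map $f$, and that $1\in\{\pm\theta_1\pm\theta_2\}$.

The underlying elliptic curve has the involution $\sigma:z\mapsto p_1+p_2-z$. Its isotopy class does not depend on the complex structure, because Teichm\"uller space is connected. Hence, for any standard generators, the orbifold group of the quotient can be written as
$$\langle\sigma_1,\ldots,\sigma_4,c\mid\sigma_j^2=1,\ \sigma_1\sigma_2\sigma_3\sigma_4=c\rangle,$$
with $a_1=\sigma_1\sigma_3$, $b_1=\sigma_3\sigma_2$, $c_1=c$ and $c_2=\sigma_4c\sigma_4$. So $\rho$ extends to this group by $\sigma_j\mapsto s_j$ for $j\leqslant3$ and $\sigma_4\mapsto\id$. It follows that $f^*=f\circ\sigma_4$ is also $\rho$-equivariant. Its exponents at $p_1,p_2$ are $\theta_2,\theta_1$.

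If $J$ is not parabolic, put its fixed points at $0$ and $\infty$. Near $p_1$, the maps $f$ and $f^*$ are $z^{\alpha_1}$ and $z^{\alpha_2}$ times units, where $\alpha_i=\pm\theta_i$ and $\alpha_1-\alpha_2\in\Z$. As $J^2\neq\id$, the sum $\alpha_1+\alpha_2$ is not an integer. Hence $\alpha_1-\alpha_2=\pm1$. If $J$ is parabolic, make it a translation. Then $f$ and $f^*$ have the logarithmic form with the same logarithmic term, and their exponents are consecutive integers.

In both cases $f\neq f^*$, and the M\"obius-invariant expression
$$\frac{df\,df^*}{(f-f^*)^2}$$
is a meromorphic quadratic differential on the torus with a simple pole at $p_1$. By symmetry it has one at $p_2$. It has no zero, since $f$ and $f^*$ are immersions. This is impossible on a torus, and Obstruction \ref{oPent} follows.

\subsubsection{Choice of the curve}
If $m=0$, the theorem is \cite[Theorem 11.2.4]{GKM}, completed in \cite{LF2,LF1}: a nonelementary representation of a closed surface group is realized with any branching orders of the right parity. We thus assume $m\geqslant1$ and use a natural framing. We forget the branch points for now, and write elements of $\Gamma$ for their images.

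Let $(a,b)$ be a handle given by Lemma \ref{handle}, and let $O$ be its complement. After renaming, standard generators of $O$ satisfy
$$[a,b]=c_1\cdots c_m[a_2,b_2]\cdots[a_g,b_g]=x_1\cdots x_L,$$
where the $x_j$ are the successive letters of the middle word. As $a$ and $b$ have no common fixed point, there is a unique involution $h$ that conjugates each of them to its inverse. It is given by the matrix $\tilde a\tilde b-\tilde b\tilde a$, where tildes denote lifts. Let $J=abh$, so that $J^2=[a,b]\neq\id$.

We cut along $\gamma=ba^k$. Since $b$ does not exchange the fixed points of $a$, the trace of $\gamma$ is unbounded in $k$. So $\gamma$ is loxodromic for infinitely many $k$. Since $b$ fixes neither of these points, different $k$ give disjoint sets of fixed points.

Let $e_0$ be the arc of $S$ given by $a$, and use the generators of $O$ as the letters of $\Pi$. The loops around $q_-$ and $q_+$ are $\gamma^{-1}$ and $a\gamma a^{-1}$, up to a common change of orientation, and $[a,b]=a\gamma a^{-1}\gamma^{-1}$. Frame $q_-$ by a fixed point $B$ of $\gamma$. The corners of $\Pi$ at $q_-$ have the values $W_jB$, where
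$$W_0=\id,\qquad W_j=x_1\cdots x_j,\qquad W_L=J^2.$$
The corner at $q_+$ has the value $aB'$, where $B'$ is the other fixed point of $\gamma$. The involution $a^{-k}h$ inverts $\gamma$, so it sends $B$ to $B'$. Therefore $aB'=a\gamma a^{-k}hB=JB$.

We call $W_j$ and $J$ the \emph{labels} of the corners. They do not depend on $k$, and the argument below involves only finitely many elements of $\PSL$, all independent of $k$. We may therefore choose $k$ so that $B$ is generic with respect to them. Then different labels give different values, and the holonomy around an essential puncture fixes no corner.

\begin{lemma}\label{polygon}
If a polygon carries at least three labels and adjacent corners have different labels, then it has a triangulation whose diagonals join different labels.
\end{lemma}

\begin{proof}
If some label occurs once, join that corner to all the others. Otherwise, take three consecutive corners with distinct labels. They exist because the labels do not alternate between two values. Cut off the middle corner. No label disappears, and we conclude by induction.
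\end{proof}

Suppose that all letters are nontrivial, and that a letter $x_j$ bounding a monogon satisfies $W_{j-1}\neq J$ and $W_j\neq J$. Joining its ends to $q_+$ cuts off a punctured bigon and leaves at most two polygons. We say that $x_j$ is \emph{useful} if each of them carries at least three labels.

If there is a useful letter, then $\rho\in\HP$. Indeed, triangulate the polygons by Lemma \ref{polygon} and give admissible weights to all edges outside the bigon. Lemma \ref{bigon} applies to every weight $y$. The number $\Delta+\beta$ is even by Corollary \ref{crit}, and it changes by $2$ when $y$ changes by $1$. So we can make it vanish.

\subsubsection{Finding a useful letter}
\emph{First case: some positive simple loop of $O$ around a puncture has holonomy different from $J$.} Take this loop as $c_1$. If a handle of $O$ has trivial holonomy, bring it next to $c_1$ and twist along the band sum of $c_1$ with one of its generators. This makes its holonomy nontrivial and keeps the value of $c_1$. After a change of basis in each handle, all letters are nontrivial.

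The letter $c_1$ is useful, unless $L>1$ and $J,W_1,\ldots,W_L$ take only two values. In that event the $W_j$ alternate between $J^2$ and $J$, so the letters are $J^2,J^{-1},J,J^{-1},J,\ldots$ and $L\geqslant3$. No handle can occur in this word, since it would give $J=J^{-1}$. Exchange $c_2$ and $c_3$ by a half twist. Now $W_2=J^3\notin\{J,J^2\}$, and $c_1$ is useful.

\emph{Second case: all these loops have holonomy $J$.} For each handle generator $x$ of $O$, one of the loops $x^{\pm1}c_1x^{\mp1}$ is simple. So $x$ commutes with $J$. As $J^2\neq\id$, the centralizer of $J$ is abelian. Hence the holonomy of $O$ is abelian and $J^m=J^2$. Note that $J$ has order at least $3$.

If $g\geqslant2$, draw the monogon of $p_1$ at the corner between $a_2$ and $b_2$, in such a way that the word begins with $a_2c_1b_2a_2^{-1}b_2^{-1}$. By pushing $p_1$ around the handles, we can multiply each handle generator by any power of $J$. We may thus assume that they are all nontrivial and that $a_2\neq J$. The ends of $c_1$ have labels $a_2$ and $a_2J$. One remaining polygon carries $J,\id,a_2$, and the other carries $J,a_2J,J^2$. So $c_1$ is useful.

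If $g=1$, the relation $J^{m-2}=\id$ gives $m=2$ or $m\geqslant5$. For $m\geqslant5$ the letter $c_3$ is useful. Its ends have labels $J^2$ and $J^3$, and the remaining polygons carry $\id,J,J^2$ and $J^3,J^4,J^5$.

We are left with $g=1$, $m=2$ and $c_1=c_2=J$. Apart from the branch points, this is the pentagon type, with $s_3=h$.

\subsubsection{Representations of pentagon type}
Cutting $S$ along $e_0$ gives a bigon that contains $p_1$ and $p_2$. Its holonomy is generated by $J$. Along its positively oriented boundary, the corners are alternately at $q_-$ and $q_+$, with labels $\id,J,J^2,\ldots$

Suppose first that there is a branch point $p_i$. Draw a monogon around $p_1$ at $q_+$ and one around $p_2$ at $q_-$. The rest is a square with labels $\id,J,\id,J$. Put $p_i$ inside with a generic value and join it to the four corners. Each of these four edges has weight $\frac12$, and we add $\theta_i-2$ to one of them. There is a loop at $q_+$ and a loop at $q_-$. Starting from admissible weights and adding a positive integer to one of these loops, we make the even number $\Delta+\beta'$ vanish. So $\rho\in\HP$.

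Now suppose that $\beta=0$, and number the punctures so that $\Re\theta_1\geqslant\Re\theta_2$. A lift $\tilde h$ has square $-\mathrm{Id}$, so a lift $\tilde J$ satisfies $\tilde J^2=-[\tilde a,\tilde b]$. This forces $\tilde\rho(c_2)=-\tilde\rho(c_1)$, that is
\begin{equation}\label{eqcos}
\cos\pi\theta_1=-\cos\pi\theta_2\neq0.
\end{equation}
Hence $\theta_1-\theta_2$ is an odd integer if $F_1=F_2$, and $\theta_1+\theta_2$ is an odd integer if $F_1\neq F_2$. By Obstruction \ref{oPent}, this integer is at least $3$. We give admissible weights with $\Delta=0$ in three cases. We use freely that the sum of the weights at $p_i$ is congruent to $\theta_i$ modulo $\Z$.

\emph{Case $\Re(\theta_1-\theta_2)\geqslant2$.} Draw a monogon around $p_2$ at $q_-$, and join $p_1$ to the three corners of the rest. Around $p_1$, the labels are $\id,J,J^2$ followed by their translates by $J$. For each of the two edges $p_1q_-$, the opposite vertices have equal labels. So we can give them the weight $\frac12$, and give $\theta_1-1$ to the edge $p_1q_+$. If $x$ is a weight of the side of the monogon, then $\Delta=\theta_1-\theta_2-2-2x$ is even. Thus $x=(\theta_1-\theta_2)/2-1$ is a weight. It is admissible and gives $\Delta=0$.

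In the other cases $F_1\neq F_2$, the sum $\theta_1+\theta_2=2K+1$ has $K\geqslant1$, and $\Re\theta_2>\frac12$. Normalize so that $F_1=0$, $F_2=\infty$ and $J=\mu z$, where $\mu^{-1}=e^{2\pi i\theta_2}$. Both triangulations below contain an edge $e$ from $p_1$ to a corner at $q_-$ of some value $z_0$, with opposite values $\mu z_0$ on the left and $\infty$ on the right. Its weights $\xi$ satisfy
$$e^{2\pi i\xi}=\frac{\mu}{1-\mu}=\frac1{e^{2\pi i\theta_2}-1}.$$
Let $t\in[0,1)$ be the fractional part of $\Re\theta_2$. The number $e^{2\pi i\theta_2}-1$ has an argument between $\pi$ and $2\pi t$. So we can fix a weight $\xi$ of $e$ whose real part is between $\frac12$ and $1-t$.

\emph{Case $\Re(\theta_1-\theta_2)<2$ and $\Re\theta_2<1$.} Here $\theta_1+\theta_2=3$ and $t>\frac12$. In the previous triangulation, flip the side of the monogon into an edge $p_1p_2$. Give the weight $\frac12$ to $p_2q_-$, whose opposite vertices both have value $0$. Give $\theta_2-\frac12$ to $p_1p_2$ and keep $\theta_1-1$ on $p_1q_+$. Give $\xi$ to $e$ and $\frac32-\theta_2-\xi$ to the other edge $p_1q_-$. These weights are admissible, and $\Delta=\theta_1+\theta_2-3=0$.

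\emph{Case $\Re(\theta_1-\theta_2)<2$ and $\Re\theta_2\geqslant1$.} Join each of $p_1,p_2$ to both corners of the bigon, and join $p_1$ to $p_2$. The last edge has opposite vertices with equal labels, and we give it the weight $\frac12$. Let $x$ be a weight of $e=p_1q_-$, so that $x'=\theta_1-\frac12-x$ is a weight of $p_1q_+$. The weights of $p_2q_-$ and $p_2q_+$ must add up to $\theta_2-\frac12$, and $\Delta$ is even for all such choices. Hence $K-x$ and $K-x'$ are weights of these two edges, and they give $\Delta=0$. All four weights are admissible if
$$K+\tfrac12-\Re\theta_2\leqslant\Re x\leqslant K.$$
Indeed, the left-hand side equals $\frac12\Re(\theta_1-\theta_2)\geqslant0$, and $\Re\theta_1-\frac12\geqslant K$. If $\Re\theta_2\geqslant\frac32$, this interval has length at least $1$, so a suitable $x$ exists. Otherwise $t<\frac12$, and $x=\xi+K-1$ works.

In each case $\rho\in\HP$ by Corollary \ref{crit}. This completes the proof of Theorem \ref{main}.

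\section{Geometrization in minimal degree}\label{sMin}

We finish with the proof of Corollary \ref{cord}. Choose lifts of the $\rho(c_i)$ with traces $-2\cos\pi\theta_i$, and any lifts of the $\rho(a_j)$ and $\rho(b_j)$. They satisfy the relation of $\Gamma$ up to a sign. Adding branch points of total order $j$ multiplies this sign by $(-1)^j$. Moreover Obstruction \ref{oPent} cannot occur once a branch point has been added.

If neither obstruction occurs, then $d(\rho,\theta)=0$ by Theorem \ref{main}. If Obstruction \ref{oLift} occurs, one branch point of order $1$ is necessary and sufficient. If Obstruction \ref{oPent} occurs, then \eqref{eqcos} holds. So Obstruction \ref{oLift} does not occur, and the lifts of the $\rho(c_i)$ are unique. The total order of the added branch points must then be even and positive, and the value $2$ is attained by Theorem \ref{main}.

\end{document}
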